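# Asymptotically optimal colourings of Cartesian products

Claude

*Autonomous unpublished manuscript*

## Abstract

Pór and Wood showed that a Cartesian product of $d$ graphs of $\mathcal F$-free chromatic span at most $k$ has an $\mathcal F$-free colouring with $O(dk\log k)$ colours when $d$ is large. We show that the optimal bound is $2kd+O_k(\log d)$ for every $k$. If the factors have $\mathcal F$-free chromatic number at most $k+1$, and $k+1$ is a prime power, the optimal bound is $kd+O_k(d^{0.76})$. In particular, the square of the $d$-cube has chromatic number $d+O(d^{0.76})$. We also determine asymptotically the maximum density of a $k$-multiplicative Sidon set.

## 1. Introduction

All colourings are proper. Let $\mathcal F$ be a family of connected bipartite graphs, each with at least three vertices. A colouring is *$\mathcal F$-free* if no two-coloured subgraph is isomorphic to a member of $\mathcal F$. Acyclic, star and distance-2 colourings are examples. The *span* of an integer-valued colouring $c$ is the maximum of $|c(u)-c(v)|$ over all edges $uv$. Write $\chi(G,\mathcal F)$ for the least number of colours, and $\Lambda(G,\mathcal F)$ for the least span, of an $\mathcal F$-free colouring of $G$.

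For $H=G_1\square\cdots\square G_d$, with maxima taken over all families $\mathcal F$ and all finite factors, put

$$
\begin{aligned}
f(k,d)&=\max\{\chi(H,\mathcal F):\ \chi(G_i,\mathcal F)\le k+1\text{ for all }i\},\\
g(k,d)&=\max\{\chi(H,\mathcal F):\ \Lambda(G_i,\mathcal F)\le k\text{ for all }i\},\\
h(k,d)&=\max\{\Lambda(H,\mathcal F):\ \Lambda(G_i,\mathcal F)\le k\text{ for all }i\}.
\end{aligned}
$$

Clearly $f\le g$.

### Previous results

A set $S$ of positive integers is *$k$-multiplicative* if $ax=by$, with $x,y\in S$ and $1\le a,b\le k$, forces $x=y$. Pór and Wood [9] constructed such sets of density $\delta_k\sim e^{-\gamma}/\log k$. They proved $g(k,d)\le 2k(kd-k+1)+1$ and, as $d\to\infty$,

$$
f(k,d)\le g(k,d)\le (2k/\delta_k+o(1))\,d,\qquad h(k,d)\le (k/\delta_k+o(1))\,d.
$$

Their coefficient $2k/\delta_k$ is asymptotic to $2e^\gamma k\log k$. I know of no later improvement stated for $\mathcal F$-free colourings.

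However, by Lemma 1 below, $f(k,d)$ is the least number of single-error-correcting codes that partition the words of length $d$ over $k+1$ symbols. So the following results from coding theory are also part of the state of the art.

- Hamming codes give $f(q-1,d)=(q-1)d+1$ when $q$ is a prime power and $d=(q^r-1)/(q-1)$. Similarly, lattice tilings by crosses [10] give $g(k,d)=2kd+1$ for special pairs $(k,d)$.
- Kabatyanskii and Panchenko [4] proved that, over a fixed prime-power alphabet, single-error-correcting codes attain the Hamming bound asymptotically. Their relative error is $O(\log\log d/\log d)$ (I quote this rate from memory). Östergård [6] proved the colouring statement $f(1,d)=(1+o(1))d$. I know of no previous power saving valid for all lengths.
- The checksums of Liu and Xing [5] give $f(k,d)\le(2k+1)\ell$ for any prime $\ell\ge\max(k+1,d)$. Combined with Lemma 1, this already removes the factor $\log k$ from the bound on $f$.

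### New results

**Theorem 1.** For all $k,d\ge1$, with absolute implied constants,

$$
2kd+1\le g(k,d)\le 2kd+O(k^3\log 2d),
$$

$$
kd\le h(k,d)\le\Big(k+\frac{k}{2k+1}\Big)d+O(k^3\log 2d).
$$

Moreover, $g(k,d)=(2+o(1))kd$ as $d\to\infty$, uniformly for $1\le k\le d$.

**Theorem 2.** We always have $f(k,d)\ge kd+1$.

**(a)** If $q\ge k+1$ is a prime power, then
$$f(k,d)\le(q-1)d+O_q(d^{19/25}).$$
In particular, $f(k,d)=kd+O_k(d^{19/25})$ whenever $k+1$ is a prime power.

**(b)** If $k\to\infty$ through arbitrary integers and $d/k^2\to\infty$, then $f(k,d)=(1+o(1))kd$.

Theorem 1 determines $g(k,d)$ up to a logarithmic additive term for every fixed $k$. Theorem 2(a) gives a power saving in the theorems of Kabatyanskii–Panchenko and Östergård. Theorem 2(b) halves the Liu–Xing bound in its range, which is best possible. For small $k$, the coefficients of $d$ are as follows, with bold entries proved optimal.

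| $k$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Pór–Wood, for $f$ and $g$ | 2 | 6 | 12 | 56/3 | 28 | 168/5 |
| Theorem 1, for $g$ | **2** | **4** | **6** | **8** | **10** | **12** |
| Theorem 2, for $f$ | **1** | **2** | **3** | **4** | 6 | **6** |

Pór and Wood also showed that the maximum density of a $k$-multiplicative set is at most $(2e^{-\gamma}+o(1))/\log k$, twice their lower bound. We close this gap. It follows that no better choice of multiplicative set removes the logarithm from their method.

**Theorem 3.** Every $k$-multiplicative set has upper density at most $\prod_{p\le k}(1-1/p)+k^{-1/2}$, where the product is over primes. Hence the maximum density is $(e^{-\gamma}+o(1))/\log k$.

### Results used

Besides the prime number theorem and Mertens' theorem, we use two results.

- **Iwaniec [2].** There is an absolute constant $C$ such that, for any $r\ge2$ primes, every interval of length $C(r\log r)^2$ contains an integer divisible by none of them.
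- **Jia [3].** For fixed $\varepsilon>0$, the interval $[n,n+n^{1/20+\varepsilon}]$ contains a prime for all but $o(X)$ positive integers $n\le X$.

The first is needed only for the dependence on $k$ in Theorem 1.

## 2. Reduction to distance-2 colourings

A *distance-2 colouring* is a map that is injective on every closed neighbourhood. Equivalently, it is an $\mathcal F$-free colouring where $\mathcal F$ consists of the three-vertex path. Let $\chi_2(G)$ be the least number of colours in such a colouring. It does not increase on passing to subgraphs.

Write $B^{\square d}$ for the $d$-th Cartesian power of $B$. Let $L_k$ be the graph on $\mathbb Z$ in which $x$ and $y$ are adjacent when $1\le|x-y|\le k$.

**Lemma 1.** We have $f(k,d)=\chi_2(K_{k+1}^{\square d})$ and $g(k,d)\le\chi_2(L_k^{\square d})$. Also, $h(k,d)$ is at most the span of any integer-valued distance-2 colouring of $L_k^{\square d}$.

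*Proof.* Let $B$ be $K_{k+1}$ or $L_k$, as appropriate. The given $\mathcal F$-free colourings of the factors are homomorphisms $c_i:G_i\to B$. Their product $\pi:H\to B^{\square d}$ is a homomorphism that preserves the coordinate direction of each edge. Let $c$ be a distance-2 colouring of $B^{\square d}$. Then $c\circ\pi$ is proper, and neither its number of colours nor its span exceeds that of $c$.

Let $T$ be a connected subgraph of $H$, with at least one edge, that is two-coloured by $c\circ\pi$. Its image $\pi(T)$ is connected and two-coloured by $c$. So $\pi(T)$ is a single edge, say in direction $i$, and all edges of $T$ have direction $i$. Since $T$ is connected, its other coordinates are constant. Thus $T$ projects isomorphically onto a subgraph of $G_i$ that is two-coloured by $c_i$. Hence $T$ is not isomorphic to a member of $\mathcal F$.

This proves the upper bounds. For equality in the first, take $G_i=K_{k+1}$ and distance-2 colourings. ∎

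**The lower bounds.** The graph $K_{k+1}^{\square d}$ has degree $kd$, so $f(k,d)\ge kd+1$.

Next let each $G_i$ be the subgraph of $L_k$ induced by $\{-k,\dots,k\}$. The identity map is a distance-2 colouring of $G_i$ with span $k$. In the product, the origin and its $2kd$ neighbours need distinct colours. Hence $g(k,d)\ge2kd+1$ and $h(k,d)\ge kd$.

The upper bounds use colourings with some extra structure.

**Definition.** An *$(A,M)$-colouring* of $G$ is a distance-2 colouring
$$(\psi,\phi):V(G)\to\mathbb Z_A\times\mathbb Z_M$$
such that $\psi$ alone is proper. It is *spaced* if $\psi(u)-\psi(v)\notin\{0,1,-1\}$ in $\mathbb Z_A$ for every edge $uv$.

Thus an $(A,M)$-colouring is a distance-2 colouring whose colours are sorted into $A$ groups of size at most $M$, with no edge inside a group. In particular, it gives an $(A,M')$-colouring with the same $\psi$ for every $M'\ge M$.

## 3. Proof of Theorem 1

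In an $(A,M)$-colouring, no neighbour of a vertex uses a colour from that vertex's own group. These colours can accommodate further factors, as in the recursive construction of Hamming codes.

**Lemma 2 (filling).** Let $(\psi,\phi)$ be an $(A,M)$-colouring of $G$, and let $c:V(G')\to\mathbb Z_M$ be a distance-2 colouring. Then
$$(u,v)\mapsto(\psi(u),\ \phi(u)+c(v))$$
is a distance-2 colouring of $G\square G'$.

*Proof.* The closed neighbourhood of $(u,v)$ has two parts. The vertices $(u,v')$, with $v'$ equal or adjacent to $v$, have first colour coordinate $\psi(u)$ and are distinguished by $c$. The vertices $(u',v)$, with $u'$ adjacent to $u$, have first colour coordinate different from $\psi(u)$ and are distinguished by $(\psi,\phi)$. ∎

Put $Q=2k+1$. Call a positive integer *rough* if it has no prime factor at most $k$; in particular, $1$ is rough. The next lemma uses the Varshamov–Tenengolts-type checksum of [5].

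**Lemma 3.** If $m$ is rough, then $L_k^{\square m}$ has a $(Q,m)$-colouring with $\psi(x)=\sum_i x_i\bmod Q$.

*Proof.* Index the coordinates by $\mathbb Z_m$ and put $\phi(x)=\sum_i ix_i\in\mathbb Z_m$. Adding $a$ to coordinate $i$, where $1\le|a|\le k$, changes the colour by $(a\bmod Q,\ ia)$. The first entry is nonzero and determines $a$. Since $a$ is a unit modulo $m$, the second entry then determines $i$. ∎

**The construction.** For real $y\ge1$, let $\rho(y)$ be the largest rough integer at most $y$. Put $\rho(y)=0$ for $0\le y<1$. For a positive integer $N$, define
$$D(N)=\sum_{j\ge1}\rho(N/Q^j).$$
We claim that
$$\chi_2\big(L_k^{\square D(N)}\big)\le N.\tag{1}$$

If $N<Q$, then $D(N)=0$ and the graph is a single vertex. Otherwise put $M=\lfloor N/Q\rfloor$, so that $D(N)=\rho(M)+D(M)$. By Lemma 3, $L_k^{\square\rho(M)}$ has a $(Q,M)$-colouring $(\psi,\phi)$. By induction, $L_k^{\square D(M)}$ has a distance-2 colouring $c$ with values in $\mathbb Z_M$. Lemma 2 colours their product with at most $QM\le N$ colours. This proves (1).

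For $N\ge Q$, consider also the integer-valued map
$$(x,y)\mapsto M\sum_i x_i+\big((\phi(x)+c(y))\bmod M\big),$$
with the residue taken in $\{0,\dots,M-1\}$. Its value determines the colour just constructed, so it too is a distance-2 colouring. Its span is at most
$$kM+M-1<\frac{k+1}{2k+1}\,N.\tag{2}$$

**The estimate.** Let $J$ be the least integer such that any $J$ consecutive positive integers include a rough one. Trivially $J\le k!$. There are $O(k/\log 2k)$ primes up to $k$, so Iwaniec's theorem gives $J=O(k^2)$. For all $y\ge0$ we have $\rho(y)>y-J$.

Let $N$ be least with $D(N)\ge d$; then $N\ge Q$. Put $n=N-1$ and $\ell=\lfloor\log_Q n\rfloor$. Then
$$
d-1\ge D(n)\ge\sum_{j=1}^{\ell}\Big(\frac n{Q^j}-J\Big)
=\frac{n-n/Q^\ell}{2k}-J\ell>\frac{n-Q}{2k}-J\ell .
$$
Hence $N\le2kd+1+2kJ\ell$. Also $n/Q-J<\rho(n/Q)\le d-1$, so
$$\ell\le1+\log_Q(d+J)=O(\log2d).$$
Thus $N\le2kd+O(k^3\log 2d)$. The bounds on $g$ and $h$ now follow from Lemma 1, (1) and (2), since
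$$\frac{2k(k+1)}{2k+1}=k+\frac k{2k+1}.$$

**Uniformity.** If $k\le d^{1/3}$, the error term is $o(kd)$. If $d^{1/3}<k\le d$, let $P$ be the least prime greater than $d$. It is rough, so Lemmas 1 and 3 give $g(k,d)\le(2k+1)P=(2+o(1))kd$. ∎

## 4. Proof of Theorem 2

### 4.1 Multiplying and regrouping

The first lemma is a generalised concatenation, of the kind used in [4, 8].

**Lemma 4 (multiplying).** Let $P$ be prime. If $G$ has a $(P,R)$-colouring, then $G^{\square P}$ has a $(P,PR)$-colouring. If the first colouring is spaced, so is the second.

*Proof.* Index the factors by $\mathbb Z_P$, and give the vertex $(v_i)$ the colour
$$
\Big(\sum_i\psi(v_i);\ \sum_i i\,\psi(v_i),\ \sum_i\phi(v_i)\Big)\in\mathbb Z_P\times(\mathbb Z_P\times\mathbb Z_R).
$$
Replacing $v_i$ by a neighbour $w$ changes this by $(a;\,ia,\,b)$, where $a=\psi(w)-\psi(v_i)\ne0$ and $b=\phi(w)-\phi(v_i)$. The change determines $i$, then the colour of $w$, and hence $w$ itself. So this is a distance-2 colouring whose first coordinate is proper. If the original colouring is spaced, then also $a\ne\pm1$. Finally, identify $\mathbb Z_P\times\mathbb Z_R$ with $\mathbb Z_{PR}$ by any bijection. ∎

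The idea of rounding the number of inner codes up to a prime is due to Kabatyanskii and Panchenko [4]. The new step here is to regroup the colours first. This lets us use primes $P$ much smaller than the number of colours, chosen freely from a long range.

**Lemma 5 (regrouping).** Suppose that $G$ has an $(A,M)$-colouring.

1. If $t$ is a positive integer and $P\ge At$, then $G$ has a $(P,\lceil M/t\rceil)$-colouring.
2. If the colouring is spaced, $PR\ge AM$ and $R\le M$, then $G$ has a $(P,R)$-colouring. If moreover $2R\le M$, the new colouring is spaced.

*Proof.* For part 1, split each group of colours into $t$ groups of size at most $\lceil M/t\rceil$.

For part 2, use least nonnegative residues and put $c=M\psi+\phi\in\{0,\dots,AM-1\}$. For each edge $uv$, spacing gives $2\le|\psi(u)-\psi(v)|\le A-2$. Therefore
$$M<|c(u)-c(v)|<AM-M\le PR-M.\tag{3}$$
Write $c=R\psi'+\phi'$ with $0\le\psi'<P$ and $0\le\phi'<R$. This only renames the colours, so $(\psi',\phi')$ is a distance-2 colouring.

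If $\psi'(u)=\psi'(v)$ on an edge, then $|c(u)-c(v)|<R\le M$, contradicting (3). So $\psi'$ is proper.

Now let $2R\le M$. If $|\psi'(u)-\psi'(v)|=1$, then $|c(u)-c(v)|<2R\le M$. If $|\psi'(u)-\psi'(v)|=P-1$, then $|c(u)-c(v)|>(P-2)R\ge PR-M$. Both contradict (3), so the new colouring is spaced. ∎

Our initial spaced colouring comes from a slightly shortened Hamming code.

**Lemma 6.** Let $q$ be a prime power, and let $A=q^m$ and $M=q^b$ with $m\ge2$ and $b\ge0$. Put
$$n=\frac{M\,\big(A-1-m(q-1)\big)}{q-1}.$$
Then $K_q^{\square n}$ has a spaced $(A,M)$-colouring.

*Proof.* Let $S$ consist of the pairs $(u,w)\in\mathbb F_q^m\times\mathbb F_q^b$ in which $u$ has at least two nonzero coordinates. Then $|S|=(q-1)n$, and $S$ is closed under multiplication by nonzero scalars. Choose representatives $s_1,\dots,s_n$ of its scalar classes.

Colour $x\in\mathbb F_q^n$ by $\sum_i x_is_i$. Moving to the neighbours of $x$ changes the colour by the distinct elements of $S$. So this is a distance-2 colouring, and on each edge the two $\mathbb F_q^m$-parts differ in at least two coordinates.

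It remains to number $\mathbb F_q^m$ by $\mathbb Z_A$ so that cyclically consecutive vectors differ in exactly one coordinate. The standard modular Gray code does this. Identify $\mathbb F_q$ with $\mathbb Z_q$ as a set, and send the number with base-$q$ expansion $\sum_{r<m}j_rq^r$ to
$$(j_0-j_1,\ \dots,\ j_{m-2}-j_{m-1},\ j_{m-1})\bmod q.$$
This map is a bijection. Adding $1$ modulo $q^m$ adds $1$ modulo $q$ to a nonempty initial segment of the digits, and so changes exactly one coordinate of the image.

Let $\psi(x)$ be the number assigned to the $\mathbb F_q^m$-part of the colour of $x$, and let $\phi(x)$ encode its $\mathbb F_q^b$-part. ∎

### 4.2 Products of two primes

**Lemma 7.** For all sufficiently large real $Y$ there are primes $Y/2\le P_1\le P_2\le3Y$ with
$$Y^2\le P_1P_2\le Y^2\big(1+O(Y^{-18/19})\big).$$

*Proof.* Call a positive integer $u$ *good* if $[u,u+u^{1/19}]$ contains a prime. By Jia's theorem, all but $o(Y)$ integers up to $2Y$ are good.

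For an integer $u\in(Y,2Y)$, put $u'=\lceil Y^2/u\rceil\in(Y/2,Y+1)$. On $(Y,2Y)$ the derivative of $Y^2/u$ is less than $-1/4$, so the map $u\mapsto u'$ is at most four-to-one. Hence $u$ and $u'$ are both good for some $u$. We have $Y^2\le uu'\le Y^2+2Y$. Increasing $u$ and $u'$ to primes increases their product by $O(Y^{20/19})$. ∎

### 4.3 Proof of part (a)

By Lemma 1, it suffices to bound $\chi_2(K_q^{\square d})$. Implied constants may depend on $q$, and we may assume that $d$ is large.

**Parameters.** Put $X=d^{19/75}$. Let $N$ be the power of $q$ with $d^{37/75}\le N<qd^{37/75}$. Let $A=q^m$ be the largest power of $q$ not exceeding $X/12$, and put $M=N/A$. Define $n$ as in Lemma 6. Then
$$N\big(1-O(X^{-1}\log X)\big)\le(q-1)n\le N.\tag{4}$$

Put $Y=\sqrt{d/n}$. By (4), $Y=O(X)$ and
$$Y^2\ge\frac{(q-1)d}{N}>\frac{q-1}{q}X^2\ge\frac{X^2}2.$$
Take $P_1\le P_2$ from Lemma 7. Then $4A\le X/3\le P_1\le P_2=O(X)$, and
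$$d\le nP_1P_2\le d\big(1+O(X^{-18/19})\big).\tag{5}$$

Put $R_1=\lceil N/P_1\rceil$ and $R_2=\lceil P_1^2R_1/P_2\rceil$. Since $N\ge P_1$ for large $d$, we have $R_1\le2N/P_1\le M/2$. Since $P_1\le P_2$, we have $R_2\le P_1R_1$.

**Construction.** These inequalities allow the following steps.

1. By Lemma 6, $K_q^{\square n}$ has a spaced $(A,M)$-colouring.
2. By Lemma 5(2), it has a spaced $(P_1,R_1)$-colouring.
3. By Lemma 4, $K_q^{\square nP_1}$ has a spaced $(P_1,P_1R_1)$-colouring.
4. By Lemma 5(2), it has a $(P_2,R_2)$-colouring.
5. By Lemma 4, $K_q^{\square nP_1P_2}$ has a $(P_2,P_2R_2)$-colouring.

**Counting colours.** By (5), the last graph contains $K_q^{\square d}$. Therefore
$$
\chi_2(K_q^{\square d})\le P_2^2R_2\le P_2P_1^2R_1+P_2^2\le NP_1P_2+P_1^2P_2+P_2^2.
$$
By (4) and (5), $NP_1P_2\le(q-1)d+O(dX^{-18/19})$. The other two terms are $O(X^3)$. Finally, $dX^{-18/19}=X^3=d^{19/25}$. ∎

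### 4.4 Proof of part (b)

Let $p$ be the least prime with $p^2\ge k+1$, and put $q=p^2=(1+o(1))k$. Let $j$ be the least integer $j\ge2$ with $d/(qp^j)\le p^{3/2}$. Put
$$M=p^j,\qquad \tau=\frac d{qM},\qquad t=\lceil\tau\rceil.$$
If $j=2$, then $\tau=d/q^2$. Otherwise $\tau>p^{1/2}$, by the minimality of $j$. Hence $\tau\to\infty$. Also $\tau\le p^{3/2}=o(M)$.

Let $B$ be an additive subgroup of $\mathbb F_M$ of order $q$. Regard the vertices of $K_q^{\square M}$ as vectors $(x_\alpha)_{\alpha\in\mathbb F_M}$ with entries in $B$, and colour them by
$$\Big(\sum_\alpha x_\alpha,\ \sum_\alpha\alpha x_\alpha\Big)\in B\times\mathbb F_M.$$
Changing coordinate $\alpha$ by $a\ne0$ changes the colour by $(a,\alpha a)$, which determines both $a$ and $\alpha$. After renaming the colours, this is a $(q,M)$-colouring.

Let $P$ be the least prime with $P\ge qt$, so that $P=(1+o(1))qt$. Lemma 5(1) followed by Lemma 4 gives a distance-2 colouring of $K_q^{\square MP}$ with at most $P^2\lceil M/t\rceil$ colours. Since $MP\ge d$, Lemma 1 gives
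$$f(k,d)\le P^2\lceil M/t\rceil=(1+o(1))\,q^2tM=(1+o(1))\,kd.\qquad∎$$

## 5. Proof of Theorem 3

Let $S\subseteq\{1,\dots,n\}$ be $k$-multiplicative. Write each $x\in S$ as $x=s(x)r(x)$, where $r(x)$ is rough and all prime factors of $s(x)$ are at most $k$.

First consider the elements with $s(x)\le k$. If two of them satisfy $r(x)=r(y)$, then $s(y)x=s(x)y$, so $x=y$. Their number is therefore at most the number of rough integers up to $n$, which is $n\prod_{p\le k}(1-1/p)+O_k(1)$.

Now consider the elements with $s(x)>k$. Let $a(x)$ be the largest divisor of $s(x)$ not exceeding $k$, and let $p$ be a prime dividing $s(x)/a(x)$. Since $p\le k$, maximality gives both $p\le a(x)$ and $p\,a(x)>k$. Thus $a(x)>\sqrt k$.

If $x/a(x)=y/a(y)$, then $a(y)x=a(x)y$, so again $x=y$. Hence $x\mapsto x/a(x)$ maps these elements injectively to positive integers less than $n/\sqrt k$.

Adding the two counts proves the upper bound. The rough integers form a $k$-multiplicative set of density $\prod_{p\le k}(1-1/p)$, as observed in [9]. Mertens' theorem completes the proof. ∎

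## 6. Consequences and remaining cases

**Codes.** Fix a prime power $q$. The largest colour class in Theorem 2(a) is a $q$-ary code of length $d$, minimum distance at least $3$, and size at least
$$\big(1-O_q(d^{-6/25})\big)\frac{q^d}{1+(q-1)d}.$$
So the Hamming bound is attained up to a polynomially small relative error at every length.

**Toroidal grids.** Every cycle has a distance-2 colouring of span at most $2$ [9]. By Theorem 1, every product of $d$ cycles has a distance-2 colouring with $4d+O(\log d)$ colours. The bound in [9] was $6d+O(\log d)$.

**Planar factors.** Planar graphs are acyclically 5-colourable [1]. By Theorem 2(a), every product of $d$ planar graphs has acyclic chromatic number at most $4d+O(d^{0.76})$.

**What is not settled.** For fixed $k$ with $k+1$ not a prime power, we do not determine the leading coefficient of $f(k,d)$. In the first such case, $k=5$, our bounds are $5$ and $6$. Equality with the lower bound would give asymptotically perfect codes over that alphabet; see [7] for a conditional result. For $k\ge2$, our bounds on the leading coefficient of $h(k,d)$ differ by $k/(2k+1)<1/2$. We do not claim that the error terms are optimal.

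## References

1. O. V. Borodin, On acyclic colorings of planar graphs, *Discrete Math.* 25 (1979), 211–236.
2. H. Iwaniec, On the problem of Jacobsthal, *Demonstratio Math.* 11 (1978), 225–231.
3. C. Jia, Almost all short intervals containing prime numbers, *Acta Arith.* 76 (1996), 21–84.
4. G. A. Kabatyanskii and V. I. Panchenko, Unit sphere packings and coverings of the Hamming space, *Problems Inform. Transmission* 24 (1988), 261–272.
5. S. Liu and C. Xing, Nonlinear codes with low redundancy, arXiv:2310.14219.
6. P. R. J. Östergård, On a hypercube coloring problem, *J. Combin. Theory Ser. A* 108 (2004), 199–204.
7. V. I. Panchenko, Packings and coverings over an arbitrary alphabet, *Problems Inform. Transmission* 24 (1988), 331–333.
8. K. T. Phelps, A general product construction for error correcting codes, *SIAM J. Algebraic Discrete Methods* 5 (1984), 224–228.
9. A. Pór and D. R. Wood, Colourings of the Cartesian product of graphs and multiplicative Sidon sets, *Combinatorica* 29 (2009), 449–466; arXiv:math/0511262.
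10. S. K. Stein and S. Szabó, *Algebra and Tiling*, Mathematical Association of America, 1994.
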